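\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bQ}{\overline{\mathcal Q}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Sym}{Sym}

\title[Quadratic differentials of bounded energy]
{Masur--Veech volumes and intersection theory: quadratic differentials of bounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

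\begin{abstract}
Chen, M\"oller and Sauvaget expressed the Masur--Veech volumes of strata of quadratic differentials with odd zeros as intersection numbers. We show that their formula is the leading term of an exact one. We replace the flat area by an energy that differs from it by a bounded amount and depends on a cone angle at each pole. For the principal strata we compute the Masur--Veech measure of every sublevel set of the energy, for all hyperbolic cone angles in $[0,2\pi)$. If no two angles add up to more than $2\pi$, the answer is a polynomial built from the total Segre class of the quadratic Hodge bundle. In general it is piecewise polynomial, with explicit corrections from colliding poles. Its highest term is the Masur--Veech volume and its lowest term is the Weil--Petersson volume.

For all other strata we prove the polynomial formula for a deformation of the volume form defined by the area.
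\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weil--Petersson and Masur--Veech volumes come from different geometries, one hyperbolic and one flat. Both are intersection numbers on $\bM_{g,n}$. The first is the top power of a divisor class \cite{Mir}. For the principal strata of quadratic differentials, the second is the top Segre class of a vector bundle, by a theorem of Chen, M\"oller and Sauvaget \cite{CMS}. In this paper we show that they are the two extreme terms of a single volume function, and we compute this function exactly.

\subsection*{Masur--Veech volumes}
Fix $g$ and $n$ with $d=3g-3+n\ge1$, and let $\bQ_{g,n}\to\bM_{g,n}$ be the quadratic Hodge bundle. Its restriction $\cQ_{g,n}$ to $\cM_{g,n}$ is the cotangent bundle. It consists of the quadratic differentials $(X,q)$ whose only poles are simple poles at marked points. Let $s_j$ be the Segre classes of $\bQ_{g,n}$ and let $\zeta=c_1(\mathcal O(1))$ on the bundle of lines $\PP\bQ_{g,n}$. We write $\nu$ for the Masur--Veech measure (normalized in Section~\ref{sec:compare}) and $A(q)=\frac1{2\pi}\int_X|q|$ for the rescaled area. All integrals are orbifold integrals.

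Let $\cZ\subseteq\cQ_{g,n}$ be a stratum of dimension $N$ with singularities of odd order only. In our notation \cite[Theorem~1.2]{CMS} reads
\begin{equation}\label{eq:CMS}
\nu(\cZ\cap\{A\le r\})=4^g(2\pi)^{2N}(-1)^{N/2}\,\frac{r^N}{N!}\int_{\PP\overline\cZ}\zeta^{N-1}.
\end{equation}
The volume of $\cZ$ is $2N$ times the value at $r=1/4\pi$, up to the factor for labeling the zeros. For the principal stratum $N=2d$, and the integral is $\int s_d$.

We now deform the area. Let $\beta\in[0,1)^n$ satisfy
\[
\chi:=2g-2+\sum_{i=1}^n(1-\beta_i)>0 ,
\]
which is automatic for $g\ge1$. Then $X$ has a unique conformal hyperbolic metric $\rho_0$ with cone angles $2\pi\beta_i$, where angle zero means a cusp \cite{Hei}. By Lemma~\ref{le:gauss} there is a unique conformal metric $\rho$, with $\log(\rho/\rho_0)$ bounded, whose curvature is
\begin{equation}\label{eq:gauss}
K_\rho=-1+|q|_\rho^2 .
\end{equation}
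The \emph{energy} of $q$ is
\[
E(q)=E_\beta(q)=\frac1{2\pi}\int_X|q|^2_\rho\,d\mathrm{Area}_\rho .
\]
For $n=0$, the number $2\pi E(q)$ is the antiholomorphic energy of the harmonic map to a hyperbolic surface with Hopf differential $q$ \cite{Wolf}. The bound $\beta_i<1$ cannot be relaxed, since otherwise the integral diverges at a pole of $q$. The energy is not homogeneous, but
\begin{equation}\label{eq:EA}
|E(q)-A(q)|\le 2g-2+n\qquad\text{for all }(X,q).
\end{equation}
Hence the function
\[
\cV_{g,n}(\beta;r)=4^{-g}(2\pi)^{-4d}\,\nu\bigl(\{q\in\cQ_{g,n}:E_\beta(q)\le r\}\bigr)
\]
is finite, and \eqref{eq:CMS} for the principal stratum is equivalent to its leading asymptotics as $r\to\infty$.

To state its exact value, put $\kappa_\beta=\kappa_1-\sum_i\beta_i^2\psi_i$ and
\[
P_{g,n}(\beta;r)=\sum_{j=0}^d\frac{r^{d+j}}{(d+j)!\,(d-j)!}\int_{\bM_{g,n}}(-1)^js_j\Bigl(\frac{\kappa_\beta}2\Bigr)^{d-j}\qquad(r\ge0).
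\]
In particular $P_{0,3}=1$ for $r\geq 0$. For $r<0$ we put $P_{g,n}=0$. For $S\subseteq\{1,\dots,n\}$ let
\[
\eps_S=1-\sum_{i\in S}(1-\beta_i).
\]
We call $S$ \emph{light} if $|S|\ge2$ and $\eps_S>0$. The cone points in a light set can merge to one of angle $2\pi\eps_S$. For light $S$ define
\[
K_S(y,\lambda)=\frac{1}{(|S|-2)!^{\,2}}\Bigl(\lambda\,\frac{(\eps_S-\lambda)^2-y^2}{2}\Bigr)^{|S|-2}.
\]

\begin{Thm}\label{thm:main}
For all $\beta\in[0,1)^n$ with $\chi>0$ and all $r>0$,
\begin{equation}\label{eq:main}
\cV_{g,n}(\beta;r)=\sum_{\{S_1,\dots,S_l\}}\int P_{g,n'}\Bigl(\beta',y_1,\dots,y_l;\,r-\sum_j\lambda_j\Bigr)\prod_{j=1}^lK_{S_j}(y_j,\lambda_j)\,y_j\,dy_j\,d\lambda_j .
\end{equation}
The sum runs over all collections of $l\ge0$ disjoint light sets, $\beta'$ lists the $\beta_i$ with $i\notin\bigcup S_j$, and $n'=n-\sum_j(|S_j|-1)$. The integral is over $y_j,\lambda_j\ge0$ with $y_j+\lambda_j\le\eps_{S_j}$.

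In particular $\cV_{g,n}=P_{g,n}$ if $\beta_i+\beta_j\le1$ for all $i\ne j$.
\end{Thm}

The polynomial formula extends to all strata. For $\beta\in(0,1)^n$, let $c_1(\rho)$ be the curvature form that the metrics $\rho$ induce on the relative cotangent bundle of the punctured universal curve over $\cQ_{g,n}$. With $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$, define by fiber integration the closed $(1,1)$-form
\begin{equation}\label{eq:omega}
\omega=2\,dd^cE-\frac12\int_Xc_1(\rho)^2 .
\end{equation}

\begin{Thm}\label{thm:strata}
Let $\beta\in(0,1)^n$ with $\chi>0$ and $\beta_i+\beta_j\le1$ for $i\ne j$. Let $\cZ\subseteq\cQ_{g,n}$ be an irreducible $\mathbb C^*$-invariant algebraic subvariety of dimension $N$, not contained in the zero section, for example a component of any stratum. Then
\begin{equation}\label{eq:strata}
\int_{\cZ\cap\{E\le r\}}\frac{\omega^N}{N!}=\sum_{j=1}^N\frac{r^j}{j!\,(N-j)!}\int_{\PP\overline\cZ}\zeta^{j-1}\Bigl(-\frac{\kappa_\beta}2\Bigr)^{N-j},
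\end{equation}
and the integral converges absolutely.

If $\cZ$ is a component of a stratum with odd orders only, then the pullback of $4^g(2\pi)^{2N}(-1)^{N/2}\omega^N/N!$ under $q\mapsto tq$, divided by $t^N$, converges weakly to $\nu$ as $t\to\infty$, and the leading term of \eqref{eq:strata} gives \eqref{eq:CMS}.
\end{Thm}

On the principal stratum this measure equals $\nu$ without any limit (Proposition~\ref{prop:forms}). On other strata \eqref{eq:strata} can fail if it is replaced by $\nu$ (Remark~\ref{rem:sharp}). We compute the corrections from light sets only for the principal strata.

\subsection*{Weil--Petersson volumes and Hodge integrals}
Let $\mathrm{Vol}_{WP}(\beta)$ be the Riemannian volume of $\cM_{g,n}$ for the metric dual to $\int_X|q|^2_{\rho_0}\,d\mathrm{Area}_{\rho_0}$.

\begin{Cor}\label{cor:limits}
The function $\cV_{g,n}(\beta;r)$ is piecewise polynomial, and
\[
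\lim_{r\to\infty}\frac{\cV_{g,n}(\beta;r)}{r^{2d}}=\frac{(-1)^d}{(2d)!}\int_{\bM_{g,n}}s_d,
\qquad
\lim_{r\to0}\frac{\cV_{g,n}(\beta;r)}{r^{d}}=\frac{\mathrm{Vol}_{WP}(\beta)}{(2\pi^2)^d\,d!}.
\]
\end{Cor}

Up to explicit factors, the coefficients of $P_{g,n}$ include all the numbers $\int s_j\prod\psi_i^{k_i}$, which Borot, Giacchetto and Lewa\'nski computed by topological recursion in the appendix of \cite{CMS}. The reduction to linear Hodge integrals in \cite[Theorem~1.3]{CMS} also extends. Let $\mathbb E$ be the Abelian Hodge bundle.

\begin{Cor}\label{cor:hodge}
For $t>0$ let $T(\psi)=\psi-\psi(1-\psi/t)e^{-\psi/2}$. Then
\[
\int_0^\infty e^{-tr}P_{g,n}(\beta;r)\,dr=\sum_{m\ge0}\sum_{k=0}^g\frac{t^{-d-1-k}}{m!}\int_{\bM_{g,n+m}}c_k(\mathbb E)\prod_{i\le n}e^{-\beta_i^2\psi_i/2}\prod_{i>n}T(\psi_i).
\]
In the cases with $d=1$, writing $x_+=\max(x,0)$, we have
\[
\cV_{1,1}=\frac{1-\beta_1^2}{48}\,r+\frac{r^2}{24},\qquad
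\cV_{0,4}=\frac{1-\sum\beta_i^2}2\,r+\frac{r^2}2+\sum_{S\ \mathrm{light}}\frac{\eps_S^3-(\eps_S-r)_+^3}{6}.
\]
\end{Cor}

\subsection*{Related works}
Formula \eqref{eq:CMS} rests on the analysis of the area metric in \cite{CMZ}. It has analogues for $k$-differentials and for linear subvarieties without relative periods \cite{Sau,Ngu}, and its right-hand side has been studied through integrable hierarchies \cite{Kaz,YZZ,MP}. These results concern the area, whose sublevel sets have a monomial as their volume. We do not address the conjecture of \cite{CMS} for strata with even zeros.

For closed surfaces, $\omega$ is proportional to one of the symplectic forms of the para-hyperk\"ahler structure of Mazzoli, Seppi and Tamburelli \cite{MST}. The circle action is the landslide flow, which is Hamiltonian by \cite{BMS}. For $n=0$, Proposition~\ref{prop:forms} follows from these works up to normalization, and a formal use of the Duistermaat--Heckman formula \cite{DH} then predicts $P_{g,0}$. The closest earlier volume formula is due to Cao \cite{Cao}. It expresses a weighted Goldman volume of the $\mathrm{SL}(3,\mathbb R)$-Hitchin component of a closed surface through Segre classes of the cubic Hodge bundle, by localization. The terms with $l>0$ in \eqref{eq:main} show that the formal prediction can fail, and most of our work concerns the boundary of $\bM_{g,n}$. As $r\to0$ these terms reduce to the wall-crossing terms for Weil--Petersson volumes studied in \cite{AMN,ET}.

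Our fiber integrals follow those used for the conical Weil--Petersson metric in \cite{ST}. Lemma~\ref{le:mass} adapts the monotonicity of Monge--Amp\`ere masses from \cite{BEGZ}. The idea of computing the mass of a metric with toroidal singularities from Hilbert polynomials appears in \cite{BBHJ}.

\subsection*{Organization of the paper}
In Section~\ref{sec:energy} we compute $\omega$, bound it from below by the Teichm\"uller metric, and compare its top power with $\nu$. In Section~\ref{sec:int} we determine its potentials near the boundary and prove Theorem~\ref{thm:strata}. In Section~\ref{sec:principal} we evaluate the boundary contributions and prove Theorem~\ref{thm:main} and the corollaries.

\section{The energy and the Masur--Veech volume form}\label{sec:energy}

In this section we work over the interior $\cM_{g,n}$. Let $X^\circ$ be the complement of the marked points. In a local coordinate write
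\[
\rho=2e^{\vp}|dz|^2,\qquad q=2p\,dz^2,\qquad a=e^\vp,\qquad b=|p|^2e^{-\vp}.
\]
For a density $h$ put $[h]=\frac{\ii}{2\pi}\int_{X^\circ}h\,dz\wedge d\bar z$. Then $E=[b]$, $A=[\,|p|\,]$, and \eqref{eq:gauss} becomes
\begin{equation}\label{eq:pde}
\vp_{z\bar z}=a-b .
\end{equation}
We often use that a bounded subharmonic function on $X^\circ$ is constant.

\subsection{The curvature equation}

\begin{Lemma}\label{le:gauss}
Equation \eqref{eq:pde} has a unique solution with $\log(\rho/\rho_0)$ bounded. It satisfies $[a]=\chi+E$ and \eqref{eq:EA}. If $\beta_i\le\beta_i'$ for all $i$, then
\begin{equation}\label{eq:lip}
0\le E_{\beta'}-E_\beta\le\sum_i(\beta_i'-\beta_i).
\end{equation}
\end{Lemma}

\begin{proof}
Let $a_0,b_0$ be the densities formed with $\rho_0$. For $u=\log(\rho/\rho_0)$ the equation is $u_{z\bar z}=a_0(e^u-1)-b_0e^{-u}$, and $u=0$ is a subsolution. Since $\beta_i<1$, we have $b_0\in L^{1+\delta}$ for some $\delta>0$, and $a_0$ dominates a smooth positive density $h$ on $X$. So $u_{z\bar z}=[b_0]h/[h]-b_0$ has a bounded solution, which becomes a positive supersolution after adding a large constant. Hence a bounded solution exists. Its Laplacian is integrable, so it has integral zero, and Gauss--Bonnet gives $[a-b]=\chi$.

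Suppose that $\tilde\vp_{z\bar z}\ge e^{\tilde\vp}-|p|^2e^{-\tilde\vp}$ and that $\tilde\vp-\vp$ is bounded above. Then $(\tilde\vp-\vp)_+$ is bounded and subharmonic, and strictly subharmonic where it is positive. Thus $\tilde\vp\le\vp$. This comparison principle gives uniqueness.

It also gives $a_{\beta'}\le a_\beta$, hence $b_{\beta'}\ge b_\beta$. Together with $[a]=\chi+E$ this proves \eqref{eq:lip}. For $\beta=0$ we may take $\tilde\vp=\log|p|$, which gives $b\le|p|$. So $E_\beta\le E_0+\sum\beta_i\le A+\sum\beta_i$. Finally $|p|\le(a+b)/2$ gives $A\le E+\chi/2$.
\end{proof}

From now until Section~\ref{sec:proofs} we assume that all $\beta_i>0$. Near a marked point $z=0$ we express tensors in the cylindrical coordinate $\log z$. An estimate $O(|z|^\delta)$ is meant to hold also for all derivatives in this coordinate and in the parameters. We call a tensor \emph{tame} if it is smooth on $X^\circ$ and $O(1)$. Thus $p=O(|z|)$.

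\begin{Lemma}\label{le:reg}
The solution depends smoothly on $(X,q)$. Let $0<\delta_i<1$ and $\delta_i\le\min(2\beta_i,2-2\beta_i)$. Then near the $i$-th marked point
\[
\vp=\beta_i\log|z|^2+c_i(X,q)+O(|z|^{\delta_i})
\]
with $c_i$ smooth. For small $\delta_i$, this expansion and its derivatives in $(X,q)$ depend real analytically on $\beta$.
\end{Lemma}

\begin{proof}
Trivialize the family smoothly, preserving holomorphic coordinates at the marked points. Subtract from $\vp$ a reference weight that is affine in $\beta$ and equals $\beta_i\log|z|^2$ on the ends. The difference is bounded and its Laplacian is bounded by $C|z|^{\delta_i}$. So it lies in the Banach space of functions that belong to $\mathbb R\oplus|z|^{\delta_i}C^{k+2,1/2}$ on each end, for every $k$. The Laplacian from this space to $|z|^{\delta_i}C^{k,1/2}$ is Fredholm of index zero \cite{LM}. The linearization $h\mapsto h_{z\bar z}-(a+b)h$ of \eqref{eq:pde} is a compact perturbation of it, and is injective by the maximum principle. The implicit function theorem, smooth in $(X,q)$ and analytic in $\beta$, gives the claims.
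\end{proof}

\subsection{A potential and a formula for $\omega$}
Let $\pi$ be the universal stable curve, with marked sections $\Sigma_i$ and relative dualizing sheaf $\omega_\pi$. Smooth metrics on $\omega_\pi$ and the $\mathcal O(\Sigma_i)$ give a metric on the $\mathbb R$-line bundle $\mathcal L=\omega_\pi(\sum(1-\beta_i)\Sigma_i)$. Let $\Theta$ be its curvature form. Off the marked points define $\vp_*$ by $\|dz\|^2=e^{-\vp_*}$, so that $dd^c\vp_*=\Theta$.

The Deligne pairing $\langle\mathcal L,\mathcal L\rangle$ has class $\pi_*c_1(\mathcal L)^2=\kappa_\beta$. Its metric has curvature $\pi_*\Theta^2$ over $\cM_{g,n}$. It is continuous over $\bM_{g,n}$, because the Deligne pairing of smooth metrics in a flat projective family is continuous \cite{Mor}. Let $F_*$ be half of its local weight, so that $dd^cF_*=\frac12\pi_*\Theta^2$.

For a bounded function $u$ on $X$ with finite Dirichlet integral put
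\[
\mathcal I(u)=\int_Xu\,\Theta-\tfrac12[\,|u_z|^2],\qquad a_u=e^{\vp_*+u},\qquad b_u=|p|^2/a_u ,
\]
and define
\begin{equation}\label{eq:F}
F(X,q)=F_*+\max_u\bigl(\mathcal I(u)-[a_u]-[b_u]\bigr).
\end{equation}
The functional is concave with Euler--Lagrange equation \eqref{eq:pde}, so the maximum is attained at $u=\vp-\vp_*$. We have $(dd^c\vp)^2=\Theta^2+dd^c\bigl(u(2\Theta+dd^cu)\bigr)$. By Lemma~\ref{le:reg} all terms with a vertical derivative decay on the ends, so $dd^c$ commutes here with fiber integration. It follows that $\omega=-dd^cF$.

Consider a holomorphic family $(X_t,q_t)$ and a lift $V=\partial_t+v\partial_z$ of $\partial_t$ with $v$ tame. Put
\[
\mu=v_{\bar z},\quad \dot\vp=V\vp+v_z,\quad \dot p=Vp+2v_zp,\quad \eta=\dot p-\dot\vp p,\quad \sigma=\vp_{t\bar z}+v\vp_{z\bar z}.
\]
These are globally defined tensors on the fibers, and $\mu$ represents the Kodaira--Spencer class. Differentiating the definitions and \eqref{eq:pde} gives
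\begin{equation}\label{eq:lin}
\dot\vp_{\bar z}=\sigma+\frac{(a\mu)_z}a,\qquad
\dot p_{\bar z}=\mu p_z+2\mu_zp,\qquad
\sigma_z=a\dot\vp-\frac{\eta\bar p}a .
\end{equation}

\begin{Lemma}\label{le:hess}
Write $\omega=\frac{\ii}{2\pi}H\,dt\wedge d\bar t$ on the family. For every tame lift,
\begin{equation}\label{eq:H}
H=\Bigl[\,|\sigma|^2+a|\dot\vp|^2+\frac{|\eta|^2}a-(a+b)|\mu|^2\Bigr].
\end{equation}
In particular $H\ge-(\chi+2E)\|\partial_t\|_T^2$, where $\|\cdot\|_T$ is the Teichm\"uller norm of the projection to $\cM_{g,n}$.
\end{Lemma}

\begin{proof}
Let $c=\vp_{t\bar t}+2\operatorname{Re}(\bar v\vp_{t\bar z})+|v|^2\vp_{z\bar z}$. Then
\[
\vp_{t\bar t}\vp_{z\bar z}-|\vp_{t\bar z}|^2=c(a-b)-|\sigma|^2 .
\]
The Lie derivative of the density $a$ along $V$ is $\dot\vp a$. Since $\bar V(v_z)=(\bar Vv)_z-|\mu|^2$, we have $a\bar V\dot\vp=(c-|\mu|^2)a+(a\bar Vv)_z$. The last term integrates to zero, because $a$ decays and $v$ is tame. Thus
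\[
\partial_t\partial_{\bar t}[a]=\bigl[(|\dot\vp|^2+c-|\mu|^2)a\bigr],\qquad
\partial_t\partial_{\bar t}[b]=\bigl[\,|\eta|^2/a-(c+|\mu|^2)b\bigr].
\]
The second formula is the same computation with $\log|p|^2-\vp$ in place of $\vp$. The pointwise identity behind it extends over the zeros of $p$ by continuity. As $2E=[a]+[b]-\chi$, these three formulas give \eqref{eq:H}. The Teichm\"uller norm is the infimum of $\|\mu\|_\infty$ over all tame lifts, which gives the inequality.
\end{proof}

\subsection{Comparison of volume forms}\label{sec:compare}
On a stratum of dimension $N$ with odd orders, let $(\widehat X,\hat\omega)$ be the double cover with $\hat\omega^2=q$. By \cite[Section~2.2]{CMS}, the anti-invariant integral homology of $\widehat X$ has a basis $C_j,D_j$, $1\le j\le N/2$, such that anti-invariant classes satisfy
\[
\int_{\widehat X}\hat\omega\wedge\hat\omega'=\sum_j\epsilon_j\,(z_{C_j}z'_{D_j}-z_{D_j}z'_{C_j})
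\]
in terms of their periods. Here $\epsilon_j=1/2$ for $j\le g$ and $\epsilon_j=1$ otherwise. The measure $\nu$ is Lebesgue measure in the coordinates $z_{C_j},z_{D_j}$. Since $4\pi A=\frac\ii2\int\hat\omega\wedge\overline{\hat\omega}$, taking a determinant gives
\begin{equation}\label{eq:flat}
\nu=4^g(2\pi)^{2N}(-1)^{N/2}\,\frac{(2\,dd^cA)^N}{N!}.
\end{equation}

\begin{Prop}\label{prop:forms}
On $\cQ_{g,n}$ we have $\nu=4^g(2\pi)^{4d}(-1)^d\,\omega^{2d}/(2d)!$ for every $\beta\in(0,1)^n$ with $\chi>0$.
\end{Prop}

\begin{proof}
The $1$-form $\vartheta(\partial_t)=[p\mu]$ is a multiple of the tautological form of the cotangent bundle, so $\Omega=d\vartheta$ is holomorphic symplectic. For two coordinate fields with tame lifts $V,V'$ we have
\begin{equation}\label{eq:Omega}
\Omega(\partial_t,\partial_{t'})=[\dot p\mu'-\dot p'\mu].
\end{equation}
Indeed, the two sides differ by $[p\,(Vv'-V'v)_{\bar z}]=0$.

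The variation of the class of $\hat\omega$ is represented by a form with $(0,1)$-part $\mu\hat\omega$. So on the principal stratum $\vartheta(\partial_t)=\frac{\ii}{8\pi}\int_{\widehat X}\hat\omega\wedge\partial_t\hat\omega$ and $\Omega=\frac{\ii}{4\pi}\sum\epsilon_j\,dz_{C_j}\wedge dz_{D_j}$. In period coordinates $|\det\Omega|=4^{-g}(4\pi)^{-2d}$, while $\omega^{2d}/(2d)!=\pi^{-2d}\det H\cdot\nu$, where we regard $H$ as a Hermitian form. It therefore suffices to prove
\begin{equation}\label{eq:det}
\det H=(-1)^d\,|\det\Omega| ,
\end{equation}
a condition that does not depend on the basis. By Lemmas~\ref{le:reg} and~\ref{le:hess}, $H$ is analytic in $\beta$, and the set of allowed $\beta$ is convex. So we may assume that all $\beta_i<1/2$.

The comparison principle then gives $|p|\le a$. The inequality is strict by the strong maximum principle, since $[a-b]>0$. So $\vp_{z\bar z}>0$, and each tangent vector has a unique lift with $\sigma=0$. This lift is tame by Lemma~\ref{le:reg} with $\delta_i=2\beta_i$. Put $\alpha=a\mu$. Equations \eqref{eq:lin} become $\dot\vp=\eta\bar p/a^2$ and
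\begin{equation}\label{eq:sys}
\alpha_z=a\,(\eta\bar p/a^2)_{\bar z},\qquad \eta_{\bar z}=a\,(\alpha p/a^2)_z .
\end{equation}
Substituting in \eqref{eq:H} and \eqref{eq:Omega} gives
\begin{equation}\label{eq:HO}
H=\Bigl[\frac{a+b}{a^2}(\eta\bar\eta'-\alpha\bar\alpha')\Bigr],\qquad
\Omega=\Bigl[\frac{a+b}{a^2}(\eta\alpha'-\alpha\eta')\Bigr].
\end{equation}

Let $\mathcal S$ be the space of smooth solutions of \eqref{eq:sys} with $\alpha,\eta=O(|z|)$. We claim that $\partial_t\mapsto(\alpha,\eta)$ identifies the tangent space of $\cQ_{g,n}$ with $\mathcal S$. Recall that on a half-cylinder the operators $\partial$ and $\bar\partial$ are surjective on functions of size $O(|z|^\delta)$ when $\delta\notin\mathbb Z$, as one sees from Fourier series.

For a tangent vector, $\eta=O(|z|)$ and $\alpha=O(|z|^{2\beta_i})$. By \eqref{eq:sys}, $\partial\alpha=O(|z|^{2-2\beta_i})$. So $\alpha$ is a decaying antiholomorphic function plus $O(|z|^{2-2\beta_i})$, and $(\alpha,\eta)\in\mathcal S$. The map is injective because $\Omega$ is nondegenerate.

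Conversely, let $(\alpha,\eta)\in\mathcal S$. Define $\mu=\alpha/a$, $\dot\vp=\eta\bar p/a^2$ and $\dot p=\eta+\dot\vp p$. These satisfy \eqref{eq:lin} with $\sigma=0$. Since $\mu=O(|z|^{1-2\beta_i})$, it is the $\bar\partial$ of a tame vector field plus a compactly supported Beltrami differential. So $\mu$ comes from a tame lift of a tangent vector of $\cM_{g,n}$. The second equation of \eqref{eq:lin} determines $\dot p=O(|z|)$ up to an element of the fiber of $\cQ_{g,n}$. Hence $(\mu,\dot p)$ comes from a tangent vector of $\cQ_{g,n}$ with a tame lift. Let $h$ be the difference between the true $\dot\vp$ of this lift and the one we defined. By \eqref{eq:lin} the true $\sigma$ is $h_{\bar z}$, and $h_{z\bar z}=(a+b)h$. As $h$ is bounded, $h=0$. This proves the claim.

The antilinear involution $J(\alpha,\eta)=(\bar\eta,\bar\alpha)$ preserves \eqref{eq:sys}. By \eqref{eq:HO} we have $H(x,x')=\Omega(x,Jx')$ and $H(Jx,Jx)=-H(x,x)$. So $H$ has signature $(d,d)$, and $H$ and $\Omega$ have the same matrix in a basis fixed by $J$. This is \eqref{eq:det}.
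\end{proof}

\section{Volumes of sublevel sets as intersection numbers}\label{sec:int}

In this section we reduce the integral of $\omega^N$ to integrals over $\PP\cZ$ and study these near the boundary. Because of the lower bound in Lemma~\ref{le:hess}, it is enough to estimate potentials. No estimates of their derivatives are needed.

\subsection{Reduction by the circle action}
Let $q\ne0$ and consider $e^{s/2}q$ for $s\in\mathbb R$. By \eqref{eq:F}, $\partial_sF=-E$. The bounded function $h=\partial_s\vp$ satisfies $h_{z\bar z}=(a+b)h-b$. So $h\ge0$ and $h\not\equiv0$, whence $\partial_sE=[ah]>0$. Thus $E$ increases from $0$ to $\infty$ along the ray. For $r>0$ and a local holomorphic frame $q$ of $\mathcal O(-1)$ on $\PP\cQ_{g,n}$ put
\[
G_r=\max_s\bigl(F(e^{s/2}q)+rs\bigr),\qquad \gamma_r=-dd^cG_r .
\]
The maximum is attained where $E=r$, and the smooth form $\gamma_r$ does not depend on the frame. The complex Hessian of $G_r$ is the Schur complement of the radial entry in the complex Hessian of $F$. Therefore
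\begin{equation}\label{eq:red}
\int_{\cZ\cap\{E\le R\}}\frac{\omega^N}{N!}=\int_0^Rdr\int_{\PP\cZ}\frac{\gamma_r^{N-1}}{(N-1)!},
\end{equation}
and the same holds with absolute values. Each value of the Schur complement is a value of the original Hermitian form on a lift of the vector. So $\gamma_r$ satisfies the lower bound of Lemma~\ref{le:hess} with $E=r$.

Maximizing first over $s$ and over constants added to $u$ in \eqref{eq:F} gives
\begin{equation}\label{eq:G}
G_r=F_*+\mathrm{const}+\max_u\bigl(\mathcal I(u)-(\chi+r)\log[a_u]-r\log[b_u]\bigr).
\end{equation}
Fix a smooth Hermitian metric on $\bQ_{g,n}$. We can then write
\[
\gamma_r=\theta_r+dd^cw_r .
\]
Here $\theta_r$ is $r\,dd^c\log\|q\|^2$ plus a smooth form from $\bM_{g,n}$, and it represents $r\zeta-\kappa_\beta/2$. Up to a bounded term, $w_r+r\log\|q\|^2$ is minus the maximum in \eqref{eq:G}.

\subsection{Masses of singular forms}
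The stack $\bM_{g,n}$ has a finite cover by a smooth projective variety \cite{BP}. Blow up its boundary to obtain a variety $B$ whose boundary $\sum D_j$ has simple normal crossings. Let $L_j\ge e$ be minus the logarithm of the squared norm of the canonical section of $\mathcal O(D_j)$, and put
\[
L=\sum L_j,\qquad \ell=\sum\log L_j .
\]
Choose a K\"ahler form $\omega_B$ with $\omega_B\ge dd^cL$ and $\omega_B\ge2\,dd^c\ell$ on the interior. Then $\omega_P=\omega_B-dd^c\ell$ is a metric of Poincar\'e type, and $\omega_B\le2\omega_P$. By Royden's theorem \cite[Chapter~7]{Gar} the Teichm\"uller metric is the Kobayashi metric of Teichm\"uller space. Applied to punctured polydiscs, this shows that $\|\cdot\|_T^2$ is bounded by a multiple of $\omega_P$. Hence
\begin{equation}\label{eq:lower}
\gamma_r\ge-C(1+r)\,\omega_P .
\end{equation}

Let $Y$ be a smooth projective variety of dimension $M$ with a morphism to $B$, and suppose that the preimage $Y^\circ$ of the interior is dense. Products of currents on $Y^\circ$ are taken in the sense of \cite{BT}.

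\begin{Lemma}\label{le:mass}
Let $\theta\ge-c\,\omega_B$ be a smooth closed $(1,1)$-form on $Y$. Let $w$ be continuous on $Y^\circ$, with $w\le O(\ell)$ and $\theta+dd^cw\ge-c\,\omega_P$. Then
\[
I(\theta,w)=\int_{Y^\circ}(\theta+dd^cw)^M
\]
converges absolutely, with a bound depending only on $c$ and the class of $\theta$. If $w'$ satisfies the same hypotheses and $|w-w'|\le\delta L+O(\ell)$ with $0\le\delta<1$, then
\[
|I(\theta,w)-I(\theta,w')|\le C(\theta,c)\,\delta .
\]
In particular $I(\theta,w)=\int_Y\theta^M$ if $w=O(\ell)$.
\end{Lemma}

\begin{proof}
Suppose that $\theta'+dd^cw_i\ge0$ on $Y^\circ$ for $i=1,2$, with $w_i$ continuous, and that $w_1-w_2\to+\infty$ at the boundary. The function $\max(w_1-j,w_2)$ equals $w_1-j$ outside a compact set, and it equals $w_2$ on open sets that exhaust $Y^\circ$ as $j\to\infty$. By Stokes' theorem, the mass of $w_2$ is at most that of $w_1$.

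Put $\mathcal T=\theta+c\,\omega_P+dd^cw\ge0$, and define $\mathcal T'$ likewise. Let $\theta'=\theta+(c+\delta')\omega_B$. Taking $w_1=0$ and $w_2=w-c\ell-\delta'L$, and letting $\delta'\downarrow0$, gives $\int\mathcal T^M\le\int(\theta+c\,\omega_B)^M$. With $c+1$ in place of $c$, this bounds all the positive measures $\mathcal T^j\wedge\omega_P^{M-j}$, which proves absolute convergence.

Next take $w_1=w-c\ell$ and $w_2=w'-c\ell-\delta'L$, and let $\delta'\downarrow\delta$. This gives
\[
\int\mathcal T'^M\le\int(\mathcal T+\delta\omega_B)^M\le\int\mathcal T^M+C\delta .
\]
The same holds with $w$ and $w'$ exchanged. Both masses are polynomials in $c$ of degree at most $M$. We apply the estimate at $c,\dots,c+M$ and interpolate to $0$. The last assertion is the case $w'=0$, $\delta=0$.
\end{proof}

\subsection{The potential near the boundary}\label{sec:boundary}
For a light set $S$, let $\Delta_S\subset\bM_{g,n}$ be the divisor of curves with a rational tail carrying exactly the points of $S$. Let $\tau_S$ be its defining section. Since $\chi>0$, in genus zero a light set omits at least two points, and two light sets cannot cover all points. So $\Delta_S$ exists, and two such divisors meet only if the sets are nested or disjoint. We call a family of light sets \emph{compatible} if any two of its members are nested or disjoint.

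Forget the points of $S\setminus\{\min S\}$ and pull back $\bQ_{g,n-|S|+1}$. This gives a subbundle of $\bQ_{g,n}$, which over $\Delta_S$ consists of the differentials that vanish on the tail. Let $\cQ_S$ be the quotient bundle, of rank $|S|-1$, and let $q_S$ be the image of $q$ in it. Fix smooth norms. If $S\subseteq S'$, then $\|q_S\|\le C\|q_{S'}\|$.

Let $f=(f_S)$ be a family of continuous, convex, nonincreasing, nonnegative functions on $[0,r]$, indexed by the light sets. Define on $\PP\cQ_{g,n}$ the function
\[
w^f=\max_\lambda\sum_S\Bigl(\lambda_S\log\frac{\|q_S\|^2}{\|q\|^2}+f_S(\Lambda_S)\log\|\tau_S\|^2\Bigr),\qquad \Lambda_S=\sum_{S'\subseteq S}\lambda_{S'},
\]
where $\lambda_S\ge0$ and $\sum\lambda_S\le r$. It is continuous and bounded above. Each function in the maximum is $(\theta_r+c\,\omega_B)$-plurisubharmonic, with $c$ depending only on $r$ and $\sup f_S$. Hence the same is true of $w^f$.

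\begin{Prop}\label{prop:trop}
For $f_S(x)=\frac12(\eps_S-x)_+^2$ we have $w_r=w^f+O(\ell)$.
\end{Prop}

\begin{proof}
By compactness it suffices to work near one stable curve $X_0$. Let $\cN$ be the compatible family of light sets $S$ with $X_0\in\Delta_S$. For $S\in\cN$ let $C_S$ be the component of the tail that contains its attaching node. It is rational, and the component on the other side of the node is its \emph{parent}. Every component of a light tail is of this form. We call the remaining components \emph{root components}.

We use plumbing coordinates. A nearby smooth curve $X$ is the union of thick parts $X_C$, one for each component $C$, and necks $zz'=\tau$. On $C_S$ we use an affine coordinate $z_S$ with the attaching node at infinity. We glue by $z=\tau_Sz_S$, where $z$ is a coordinate centered at the node on the parent, affine if the parent lies in a light tail. Let $|q|_C$ be the supremum on $X_C$ of a smooth norm of $q$, viewed as a section of $\omega_\pi^2(\sum\Sigma_i)$. Put $\ell_S=-\log|\tau_S|^2$. For numbers $x=(x_C)$ let
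\[
\Phi(x)=\max_\lambda\Bigl(\sum_C\lambda_C\log x_C^2-\sum_{S\in\cN}f_S(\Lambda_S)\,\ell_S\Bigr).
\]
Now $\lambda_C\ge0$, $\sum\lambda_C=r$, and $\Lambda_S$ is the sum over the tail of $S$. Let $\mathcal G$ be the maximum in \eqref{eq:G}. Steps 1 and 2 show that $\mathcal G=-\Phi(|q|_C)+O(\ell)$.

\smallskip
\emph{Step 1: the lower bound.} On a neck, $e^{\vp_*}$ is comparable to $|dz/z|^2$, and $\Theta$ is bounded by $C(|z|^2+|z'|^2)|dz/z|^2$. The degree of $\mathcal L$ on the tail of $S$ is $-\eps_S$. By Stokes' theorem, the integral of $\Theta$ beyond the middle of the neck of $S$ is $-\eps_S+O(|\tau_S|^{1/2})$.

For $y\in[0,1]^\cN$ let $u$ be the continuous function that vanishes on the root components, is constant on each thick part, and equals $y_S\log|z|^2$ plus a constant on the neck of $S$. Then
\[
\mathcal I(u)=\sum_S\ell_S(\eps_Sy_S-y_S^2/2)+O(1),\qquad \log[a_u]\le O(\ell).
\]
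On each neck $\log|q/(dz/z)^2|^2-u$ is subharmonic, so it is bounded by its boundary values. This gives
\[
\log[b_u]\le\max_C\bigl(\log|q|_C^2-u|_{X_C}\bigr)+O(\ell).
\]
Therefore
\[
\mathcal G\ge\max_y\min_\lambda\Bigl(\sum_S\ell_S\bigl((\eps_S-\Lambda_S)y_S-y_S^2/2\bigr)-\sum_C\lambda_C\log|q|_C^2\Bigr)-O(\ell).
\]
The expression is concave in $y$ and linear in $\lambda$, so we may exchange the maximum and the minimum. The optimal choice is then $y_S=(\eps_S-\Lambda_S)_+$, and the value is $-\Phi(|q|_C)$.

\smallskip
\emph{Step 2: the upper bound.} Fix $\lambda$ and put $y_S=(\eps_S-\Lambda_S)_+$. Let $y_C=y_S$ if $C=C_S$, and $y_C=0$ for a root component. Define
\[
m_C=\deg\mathcal L|_C+\lambda_C+y_C-\sum_{S:\ C\text{ is the parent of }C_S}y_S .
\]
Then $\sum m_C=\chi+r$. We claim that $m_C\ge0$. Let $g_C$ be the geometric genus of $C$, and let $e_C$ count the branches of nodes on $C$ other than those leading to the tails in the last sum. Then
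\[
m_C=2g_C-2+e_C+\sum_{i\in C}(1-\beta_i)+\lambda_C+y_C+\sum_S\min(1,\,1-\eps_S+\Lambda_S).
\]
This is nonnegative unless $g_C=0$ and $e_C\le1$. In that case there are three possibilities.
\begin{itemize}
\item If $e_C=0$, then $m_C\ge\chi$.
\item If $e_C=1$ and $C$ is a root component, then $m_C\ge-\eps_{S'}\ge0$. Here $S'$ is the set of points on $C$ and on its light tails, and it is not light.
\item If $C=C_{S'}$, then either one of the minima equals $1$ and $m_C\geq0$, or $m_C=-\eps_{S'}+\Lambda_{S'}+y_{S'}\ge0$.
\end{itemize}

Let $\sigma_C$ be a smooth radial probability measure on a disc of fixed small radius, centered at a point where $|q|_C$ is attained. Jensen's inequality and the mean value inequality give, for every $u$,
\[
\log[a_u]\ge\int u\,\sigma_C-O(1),\qquad \log[b_u]\ge\log|q|_C^2-\int u\,\sigma_C-O(1).
\]
We weight these by $m_C$ and $\lambda_C$. With $\Theta'=\Theta+\sum(\lambda_C-m_C)\sigma_C$, the functional in \eqref{eq:G} is at most
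\[
\int u\,\Theta'-\frac1{8\pi}\int|du|^2-\sum_C\lambda_C\log|q|^2_C+O(1).
\]

We construct a $1$-form $\xi$ with $d\xi=\Theta'$. Shorten the necks by a fixed amount so that they miss the discs. On a neck, let $\xi$ be $d^c$ of the weight of $\mathcal L$ in the frame $dz/z$. This has size $O(|z|+|z'|)$ in the cylinder metric. On the neck of $S\in\cN$ subtract $y_S\,d\arg z/2\pi$. By the definition of $m_C$, the boundary integral of $\xi$ around each thick part equals the integral of $\Theta'$ over it. The thick parts form a compact family, so $\xi$ extends over them with a uniform bound. Hence
\[
\int u\,\Theta'-\frac1{8\pi}\int|du|^2\le2\pi\int|\xi|^2=\sum_S\frac{y_S^2}2\,\ell_S+O(1).
\]
Minimizing over $\lambda$ gives $\mathcal G\le-\Phi(|q|_C)+O(1)$.

\smallskip
\emph{Step 3: comparison of norms.} For each $S\in\cN$, integrate $q/dz_S$ over small circles around the finite special points of $C_S$, omitting the one that leads to $\min S$. The tail of $S$ carries $|S|-1$ such functionals in total. By the residue theorem they factor through $\cQ_S$.

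On $X_0$ their common kernel consists of the differentials that vanish on the tail. This follows by induction from the leaves, because a nonzero quadratic differential on $\PP^1$ has poles of total order at least four. Counting dimensions, the functionals of all tails are independent. So they are part of a local frame of $\bQ_{g,n}^\vee$ in which each $\cQ_S^\vee$, $S\in\cN$, is spanned by the functionals of its tail. We call this frame \emph{adapted}. In particular
\begin{equation}\label{eq:n1}
\|q_S\|\le O(1)\max_{C\text{ in the tail of }S}|q|_C,\qquad \|q\|\asymp\max_C|q|_C .
\end{equation}

Let $C'$ be the parent of $C_S$. If $q_S=0$, then $q=h(z)\,dz^2/(z-z_0)$ on the disc that contains the tail, with $h$ holomorphic and $z_0$ the position of $\min S$. The maximum principle for $h$ gives $|q|_{C_S}\le O(1)|\tau_S|\,|q|_{C'}$. A general $q$ differs from such a differential by one of norm $O(\|q_S\|)$. Hence
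\begin{equation}\label{eq:n2}
|q|_{C_S}\le O(1)\bigl(\|q_S\|+|\tau_S|\,|q|_{C'}\bigr).
\end{equation}

The function $\Phi$ is monotone in $x$. It does not change if $x_{C'}$ is replaced by $\max(x_{C'},x_{C_S})$, because $f_S$ is nonincreasing and we can move mass from $C'$ to $C_S$. It also does not change if $x_{C_S}$ is replaced by $\max(x_{C_S},|\tau_S|x_{C'})$, because $|f_S'|\le1$ and we can move mass from $C_S$ to $C'$. So \eqref{eq:n1} and \eqref{eq:n2} give $\Phi(|q|_C)=\Phi(x)+O(1)$, where $x_{C_S}=\|q_S\|$ and $x_C=\|q\|$ on root components.

Finally $\Phi(x)=w^f+r\log\|q\|^2+O(1)$. Indeed, for a light set $S\notin\cN$ the function $\log\|\tau_S\|$ is bounded near $X_0$. The mass $\lambda_S$ in the definition of $w^f$ can then be moved to the smallest member of $\cN$ containing $S$, or discarded if there is none, at a bounded cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
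There are no light sets, so $w_r=O(\ell)$ by Proposition~\ref{prop:trop}. Let $Y$ resolve the closure of a component of the preimage of $\PP\cZ$ over $B$. By \eqref{eq:lower} and Lemma~\ref{le:mass},
\[
\int_{\PP\cZ}\gamma_r^{N-1}=\int_{\PP\overline\cZ}(r\zeta-\kappa_\beta/2)^{N-1},
\]
and the integral of $|\gamma_r^{N-1}|$ is bounded for bounded $r$. Now \eqref{eq:red} gives \eqref{eq:strata}.

Integrating $\partial_sF=-E$ and using \eqref{eq:EA}, we get $F(tq)=-2tA(q)+O(\log t)$ locally uniformly as $t\to\infty$. By Lemma~\ref{le:hess}, the complex Hessians of $-F(tq)/t$ are locally uniformly bounded below. By continuity of the Monge--Amp\`ere operator \cite{BT}, their top powers on a stratum converge weakly to $(2\,dd^cA)^N$. With \eqref{eq:flat} this proves the convergence to $\nu$.

The same estimate gives $G_r/r=-2\log A+c(r)+o(1)$, with $c(r)$ a constant. So \eqref{eq:lower} gives $dd^c\log A\ge-C\omega_P$. Also $\log(A/\|q\|)=O(\ell)$, because the necks have moduli $O(L)$. Lemma~\ref{le:mass}, and the reduction \eqref{eq:red} for the potential $-2A$, show that the integral of $(2\,dd^cA)^N/N!$ over $\cZ\cap\{A\le r\}$ is the term $j=N$ of \eqref{eq:strata}. By \eqref{eq:flat} this is \eqref{eq:CMS}.
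\end{proof}

\begin{Rem}\label{rem:sharp}
Let $n=0$ and $g\ge3$, and let $\cZ$ be the stratum with one triple zero and otherwise simple zeros, so that $N=2d-2$. By Riemann--Roch its fibers over $\cM_g$ have dimension at most $d-2$, so it dominates $\cM_g$. Since $\int\kappa_1^d>0$, the coefficient of $r^{d-2}$ in \eqref{eq:strata} is nonzero. On the other hand $A^2\le E(\chi+E)$ by Cauchy--Schwarz, so $\nu(\cZ\cap\{E\le r\})=O(r^{d-1})$ as $r\to0$. Thus \eqref{eq:strata} holds for no multiple of $\nu$ on this stratum.
\end{Rem}

\section{The exact formula for the principal strata}\label{sec:principal}

In this section we compute the mass of $w^f$ on $\PP\bQ_{g,n}$, which has dimension $M=2d-1$. We first obtain a sum over trees of rational tails, and then sum the contributions within each tail.

\subsection{A sum over trees}
Let $\cN$ be a compatible family. Then
\[
\Delta_\cN=\bigcap_{S\in\cN}\Delta_S\cong\bM_{g,n_0}\times\prod_{S\in\cN}\bM_{0,n_S}.
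\]
On $\Delta_\cN$ the class $-\Delta_S$ is the sum of the two $\psi$-classes at the node of $S$. The quotients $\cQ_S$ filter $\bQ_{g,n}|_{\Delta_\cN}$. The graded pieces are $W_0=\bQ_{g,n_0}$ and, for each $S\in\cN$, the bundle $W_S$ over $\bM_{0,n_S}$ of differentials with at most a double pole at the attaching node and at most simple poles at the other marked points. Taking the $2$-residue, as in \cite[Section~4.1]{CMS}, gives an exact sequence
\[
0\to\bQ_{0,n_S}\to W_S\to\mathcal O\to0 .
\]
For a bundle $W$ of rank $e\ge1$ put
\[
\mathsf s(W,\lambda)=\sum_js_j(W)\,\frac{\lambda^{e-1+j}}{(e-1+j)!}.
\]
For $e=0$ let $\mathsf s(W,\lambda)$ be the Dirac mass at $\lambda=0$.

\begin{Lemma}\label{le:trees}
Let $f$ be any family as in Section~\ref{sec:boundary}. Let $\theta$ be $r\,dd^c\log\|q\|^2$ plus a smooth form representing a real divisor class $\Xi$ on $\bM_{g,n}$. Then
\[
\frac{I(\theta,w^f)}{M!}=\sum_\cN(-1)^{|\cN|}\int\!\!\int_{\Delta_\cN}e^{\Xi-\sum x_S\Delta_S}\,\mathsf s\Bigl(W_0,r-\sum\lambda_S\Bigr)\prod_{S\in\cN}\mathsf s(W_S,\lambda_S)\,dx_S\,d\lambda_S .
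\]
The sum is over compatible families. The variables are indexed by $S\in\cN$ and satisfy $\lambda_S\ge0$, $\sum\lambda_S\le r$ and $0\le x_S\le f_S(\Lambda_S)$.
\end{Lemma}

\begin{proof}
Both sides are homogeneous of degree $M$ when $r$, $\Xi$ and the graphs of the $f_S$ are scaled together. So we may take $r=1$. Both are polynomial in $\Xi$, so we may take $\Xi$ rational. Both are continuous in $f$ for the uniform norm. For the left side this follows from Lemma~\ref{le:mass}, since $|w^f-w^{f'}|\le C\|f-f'\|_\infty L$. So we may assume that each $f_S$ is a maximum of finitely many rational affine functions.

Inside $\mathcal S_k=\Sym^k\bQ_{g,n}^\vee$ define
\[
\cF_k^S=\sum_{j=0}^k\mathcal O\bigl(-\lceil kf_S(j/k)\rceil\Delta_S\bigr)\cdot\Sym^j\cQ_S^\vee\cdot\mathcal S_{k-j},\qquad \cF_k=\bigcap_S\cF_k^S .
\]
In an adapted frame, $\cF_k$ is spanned by the monomials $q^I\tau^J$ with $|I|=k$ and $J_S\ge kf_S(|I|_S/k)$. Here $|I|_S$ is the degree in the coordinates of $\cQ_S^\vee$. These exponents are the lattice points of a rational polyhedral cone. So $\bigoplus_k\cF_k$ is a finitely generated algebra. Let $Y'$ be its relative Proj, which is birational to $\PP\bQ_{g,n}$, and let $\zeta'$ be its tautological $\mathbb Q$-divisor class.

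For sufficiently divisible $k$, the maximum of $\frac1k\log|q^I\tau^J|^2$ over these monomials is $w^f+\log\|q\|^2+O(1)$. This follows by moving mass as in Step~3 above, and only uses that the $f_S$ are nonincreasing. Thus $w^f+\log\|q\|^2$ is the weight of a bounded metric on $\zeta'$. Apply Lemma~\ref{le:mass} on a smooth model of $Y'$ over $B$, and then asymptotic Riemann--Roch on a smooth finite cover of $\bM_{g,n}$. We obtain
\[
\frac{I(\theta,w^f)}{M!}=\int_{Y'}\frac{(\zeta'+\Xi)^M}{M!}=\lim_k\,k^{-M}\int_{\bM_{g,n}}\mathrm{ch}(\cF_k)\,e^{k\Xi},
\]
where $k$ runs through sufficiently divisible integers. The Todd classes contribute only to lower order, as the following computation shows.

Locally all $\cF_k^S$ are spanned by monomials in the same coordinates. So inclusion--exclusion holds in $K$-theory:
\[
[\cF_k]=\sum_\cN(-1)^{|\cN|}\Bigl[\mathcal S_k\Big/\sum_{S\in\cN}\cF_k^S\Bigr].
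\]
The term of $\cN$ is supported on $\Delta_\cN$, so only compatible families occur. It has a filtration whose graded pieces are the following bundles on $\Delta_\cN$:
\[
\Sym^{j_0}W_0^\vee\otimes\bigotimes_{S\in\cN}\bigl(\Sym^{j_S}W_S^\vee\otimes\mathcal O(-i_S\Delta_S)\bigr).
\]
Here $j_0+\sum j_S=k$ and $0\le i_S<kf_S(\sum_{S'\subseteq S}j_{S'}/k)$. In each cohomological degree, $\mathrm{ch}(\Sym^jW^\vee)$ is a polynomial in $j$ that agrees with $\mathsf s(W,j)$ up to lower powers of $j$. With $\lambda_S=j_S/k$ and $x_S=i_S/k$, the sum over the graded pieces is, to leading order, $k^M$ times a Riemann sum for the stated integral.
\end{proof}

\begin{Prop}\label{prop:trees}
For $\beta\in(0,1)^n$ with $\chi>0$,
\begin{equation}\label{eq:trees}
\cV_{g,n}(\beta;r)=\sum_\cN\int P_{g,n_0}\Bigl(\,\cdot\,;r-\sum\lambda_S\Bigr)\prod_{S\in\cN}P_{0,n_S}(\,\cdot\,;\lambda_S)\,y_S\,dy_S\,d\lambda_S .
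\end{equation}
The integral is over $y_S,\lambda_S\ge0$ with $y_S+\Lambda_S\le\eps_S$. Each polynomial has argument $\beta_i$ at the $i$-th marked point and $y_S$ at either branch of the node of $S$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:forms} and \eqref{eq:red}, $\cV_{g,n}(\beta;R)=(-1)^d\int_0^RI(\theta_r,w_r)\,dr/M!$. By Proposition~\ref{prop:trop} and Lemma~\ref{le:mass} we may replace $w_r$ by $w^f$, with $f_S(x)=\frac12(\eps_S-x)_+^2$. Apply Lemma~\ref{le:trees} with $\Xi=-\kappa_\beta/2$ and substitute $x_S=y_S^2/2$.

On each factor of $\Delta_\cN$, the class $\Xi-\sum x_S\Delta_S$ is again of the form $-\kappa_\beta/2$, with the arguments just described. So the factor $\bM_{0,n_S}$ contributes $(-1)^{n_S-3}P_{0,n_S}(\,\cdot\,;\lambda_S)$. After integration in $r$, the factor $\bM_{g,n_0}$ contributes $(-1)^{3g-3+n_0}P_{g,n_0}$. The signs cancel because $\dim\Delta_\cN=d-|\cN|$.
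\end{proof}

\subsection{Hodge integrals and the sum over a tail}
By \cite[Lemma~3.3 and its proof]{CMS},
\[
\sum_j(-1)^js_j\,t^{-j}=\Bigl(\sum_kc_k(\mathbb E)\,t^{-k}\Bigr)\exp\Bigl(\sum_{j\ge1}\frac{\kappa_j}{j\,t^j}\Bigr).
\]
By the standard pushforward formula, a factor $\exp(\sum c_j\kappa_j)$ in a Hodge integral can be traded for $m\ge0$ new marked points, weighted by $1/m!$, each carrying $\psi(1-\exp(-\sum c_j\psi^j))$. For the factor $\exp(\kappa_1/2+\sum\kappa_j/(jt^j))$ this insertion is $T(\psi)$. This proves the first formula of Corollary~\ref{cor:hodge}, for all $(g,n)$ with $d\ge0$ and all $\beta$.

\begin{Lemma}\label{le:tail}
Let $S$ be light and $0\le\lambda\le\eps_S$. Then
\[
K_S(y,\lambda)=\sum\int P_{0,l+1}\Bigl(y,y_1,\dots,y_l;\lambda-\sum\lambda_j\Bigr)\prod_{|B_j|\ge2}K_{B_j}(y_j,\lambda_j)\,y_j\,dy_j\,d\lambda_j .
\]
The sum is over the partitions of $S$ into $l\ge2$ blocks $B_j$. For $B_j=\{i\}$ we set $(y_j,\lambda_j)=(\beta_i,0)$. For the other blocks we integrate over $y_j,\lambda_j\ge0$ with $y_j+\lambda_j\le\eps_{B_j}$.
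\end{Lemma}

\begin{proof}
Since $\lambda_j\le\lambda\le\eps_{B_j}$, the right side is a polynomial $\mathcal K(y,\lambda)$. We compare the Laplace transforms in $\lambda$ of the two polynomials, with dual variable $t$.

For a power series $h$ in a variable $x$, let $\langle h\rangle=e^{-\psi\partial_x^2/2}h|_{x=0}$. This is a formal Gaussian average, with $\langle e^{cx}\rangle=e^{-\psi c^2/2}$. For every $B\subseteq S$ put
\[
c_B(\psi)=\bigl\langle(-\psi(t-x))^{1-|B|}\,e^{-\eps_Bx}\bigr\rangle .
\]
Then $c_\emptyset=t(T(\psi)-\psi)$ and $c_{\{i\}}=e^{-\beta_i^2\psi/2}$. For $|B|\ge2$, the series $c_B$ is the termwise Laplace transform of
\begin{equation}\label{eq:cB}
\frac{\lambda^{|B|-2}}{(|B|-2)!}\,(-\psi)^{1-|B|}\,e^{-\psi(\eps_B-\lambda)^2/2}.
\end{equation}
The part of \eqref{eq:cB} with nonnegative powers of $\psi$ is $\int_0^{\eps_B-\lambda}K_B(y,\lambda)e^{-y^2\psi/2}y\,dy$.

Introduce variables $u_i$ with $u_i^2=0$, and put $u^B=\prod_{i\in B}u_i$. Let $\mathbf c=t^{-1}\sum_Bu^Bc_B$, and let $\mathbf t$ be the part of $\psi+\mathbf c$ with nonnegative powers of $\psi$. Put
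\[
J_k=\sum_{m\ge2}\frac1{m!}\int_{\bM_{0,m+1}}\psi_0^k\prod_{i=1}^m\mathbf t(\psi_i).
\]
By the first formula of Corollary~\ref{cor:hodge}, the Laplace transform of $\mathcal K$ is the coefficient of $u^S$ in $t\sum_k(-y^2/2)^kJ_k/k!$. Terms with fewer than two nonempty blocks vanish for dimension reasons, since $T=O(\psi^2)$.

We use Givental's description of the genus zero theory of a point \cite{Giv}. It says that if a Laurent series has the form $-\psi e^{-U/\psi}h(\psi)$, with $h$ a power series and with $U$ and $h(0)-1$ nilpotent, and if its nonnegative part is $\mathbf t-\psi$, then its polar part is $\sum_kJ_k(-\psi)^{-k-1}$. Summing over $B$ gives
\[
\mathbf c=-\psi\Bigl\langle\Bigl(1-\frac xt\Bigr)e^{-x}\exp\Bigl(-\frac{\sum_iu_ie^{(1-\beta_i)x}}{\psi(t-x)}\Bigr)\Bigr\rangle .
\]
This has the required form by formal stationary phase. Indeed, in the expansion by Wick's theorem each edge contributes $\psi$ and each vertex from the exponential contributes $\psi^{-1}$. The only connected diagrams with a negative power of $\psi$ are trees of such vertices, and they exponentiate to $e^{-U/\psi}$.

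So the coefficient of $u^S$ in $tJ_k$ is the coefficient of $(-\psi)^{-k-1}$ in $c_S$. With $j=|S|-2$, formula \eqref{eq:cB} now gives
\[
\mathcal K(y,\lambda)=\frac{\lambda^j}{j!}\sum_{k=0}^j\frac{(-y^2/2)^k}{k!}\,\frac{((\eps_S-\lambda)^2/2)^{j-k}}{(j-k)!}=K_S(y,\lambda).\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let all $\beta_i>0$. In \eqref{eq:trees} use the $\Lambda_S$ as variables in place of the $\lambda_S$, and group the families $\cN$ by their maximal members $S_1,\dots,S_l$. By Lemma~\ref{le:tail} and induction on $|S|$, the sum of the contributions of all trees inside a light set $S$ is $K_S(y_S,\Lambda_S)$. This gives \eqref{eq:main}.

In general choose $\tilde\beta\ge\beta$ close to $\beta$ and with positive entries, and let $\delta=\sum(\tilde\beta_i-\beta_i)$. By \eqref{eq:lip},
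\[
\cV_{g,n}(\tilde\beta;r)\le\cV_{g,n}(\beta;r)\le\cV_{g,n}(\tilde\beta;r+\delta).
\]
The right side of \eqref{eq:main} is continuous in $(\beta,r)$, so the formula follows as $\delta\to0$. If $\beta_i+\beta_j\le1$ for all $i\ne j$, there are no light sets and only the term $l=0$ remains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Each term of \eqref{eq:main} is the integral of a polynomial over a polytope whose facets move linearly with $(\beta,r)$, so it is piecewise polynomial. The terms with $l>0$ are $O(r^{2d-2})$, which gives the first limit.

As $t\downarrow0$, the metric attached to $tq$ decreases by the comparison principle. Its limit is $\rho_0$, because $[a]-[a_0]=E(tq)\le t^2[b_0]$. So $E(tq)/t^2$ increases to $[b_0]$. By homogeneity of $\nu$ and monotone convergence, $r^{-d}\nu(\{E\le r\})$ tends to $\nu(\{[b_0]\le1\})$. By the proof of Proposition~\ref{prop:forms}, $4^{-g}(2\pi)^{-4d}\nu$ is $(2\pi^2)^{-2d}$ times the Liouville measure of the cotangent bundle. The set $\{[b_0]\le1\}$ is the bundle of Weil--Petersson balls of radius $\sqrt{2\pi}$, whose Liouville measure is $(2\pi^2)^d\,\mathrm{Vol}_{WP}(\beta)/d!$.
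\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hodge}]
The first formula was proved above. We have $-s_1=c_1(\mathbb E)+\kappa_1$. On $\bM_{1,1}$ the classes $c_1(\mathbb E)$, $\kappa_1$ and $\psi_1$ have degree $1/24$, and on $\bM_{0,4}$ the classes $\kappa_1$ and $\psi_i$ have degree $1$. This gives $P_{1,1}$ and $P_{0,4}$. For $(g,n)=(0,4)$ the light sets are pairs, and no two of them are disjoint. Each contributes $\int_0^r\frac12(\eps_S-\lambda)_+^2\,d\lambda$ to \eqref{eq:main}.
\end{proof}

\end{document}
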